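\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cyc}{\mathrm{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{Cochain level May--Steenrod operations in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaufmann and Medina-Mardones constructed cup-$(r,i)$ products on simplicial and cubical cochains, making Steenrod operations effectively computable at every prime $p$. On an $n$-simplex, an operation of degree $d$ has about $n^d$ input values, and we show that any such formula, written in terms of faces, has about $n^{pd}$ summands. We construct new integral May--Steenrod structures on simplicial and cubical cochains whose products are evaluated in time linear in the number of input values. Every element of degree $d$ of the Steenrod algebra is then computed on an $n$-cell in $O(n^d)$ steps, and we prove this optimal. We also give a closed formula which computes reduced powers on a simplicial complex with $|X|$ simplices in $|X|^{O(\log p)}$ steps.
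\end{abstract}

\maketitle

\section{Introduction} \label{s:introduction}

Steenrod's cup-$i$ products \cite{Ste47} describe his squares by formulae that can be evaluated one simplex at a time. Working in May's framework \cite{May70}, Kaufmann and Medina-Mardones \cite{KM} extended this description to all primes. They constructed a natural \textit{May--Steenrod structure}, and with it cup-$(r,i)$ products, on the cochains of simplicial and cubical sets. Their motivation came from persistent homology and lattice field theory, where such formulae are actually evaluated. The purpose of this article is to determine how cheaply that can be done.

Fix a prime $p$ and a Steenrod operation of degree $d$. Its value on an $n$-cell depends on the values of a cocycle on the faces of codimension $d$, of which there are $m = \Theta(n^d)$. The formulae of \cite{KM} are sums over $p$-tuples of such faces. So are those of Gonz\'alez-D\'iaz and Real \cite{GR99, GR05}, who counted the summands for $p = 2$ in \cite{GR01}, and the later ones of Brumfiel--Morgan \cite{BM} and Cantero-Mor\'an--Medina-Mardones \cite{CM}. Evaluating them term by term takes $O(m^p)$ steps. For $p = 2$, the algorithm of \cite{Med21} runs instead over pairs of simplices in the support of the cocycle, which is an advantage when that support is small.

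We prove that $m^p$ can be replaced by $m$. More precisely:
\begin{enumerate}
\item There are natural integral May--Steenrod structures on simplicial and cubical cochains for which each cup-$(r,i)$ product of cochains of degrees at least $n-d$ is evaluated on an $n$-cell in $O(n^d)$ steps (Theorems~\ref{t:structure} and~\ref{t:linear}). The exponent does not depend on $r$.
\item This is optimal. For every non-zero element of degree $d \geq 1$ of the Steenrod algebra, the least cost of evaluating a natural cochain representative on an $n$-simplex or $n$-cube is $\Theta(n^d)$ (Corollary~\ref{c:stable} and Theorem~\ref{t:queries}).
\item No formula can achieve this term by term. For every natural May--Steenrod structure on simplicial cochains, including that of \cite{KM}, the formula for $\Sq^d$, $P^s$ or $\beta P^s$ involves $\Theta(n^{pd})$ tuples of faces (Theorem~\ref{t:terms}).
\item For $\Sq^d$ and $P^s$ on simplicial cocycles there is a closed formula of cost $p^{O(d)} m$ (Theorem~\ref{t:closed}). On a simplicial complex $X$ it takes $|X|^{O(\log p)}$ steps, where summing over $p$-tuples of faces gives $|X|^{O(p)}$.
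\end{enumerate}

Like that of \cite{KM}, our construction is a recursion driven by a chain contraction, a method studied systematically in \cite{BM}. We run it in a basis of consecutive differences of vertices, which for simplicial cocycles gives the classical Dold--Kan coordinates. Polynomial cocycle operations were studied through the Dold--Kan correspondence by Klaus \cite{Kla03}. The new ingredients are a contraction that always acts on a tensor factor of largest dimension, and a small subcomplex that the resulting recursion never leaves. The closed formula is modeled on the cubical construction of Eilenberg and Mac~Lane \cite{EM51}. It uses an equivariant function on subsets of $\Z/p$, similar to the cyclic straightenings of \cite{CM}.

\subsection*{Outline}

Section~\ref{s:preliminaries} fixes conventions, and Section~\ref{s:words} introduces the basis and the contraction. In Section~\ref{s:effective} we construct the May--Steenrod structures and bound their cost. Section~\ref{s:closed} is devoted to the closed formula and Section~\ref{s:lower} to the lower bounds. Section~\ref{s:outlook} records what remains open.

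\section{Preliminaries} \label{s:preliminaries}

\subsection{May--Steenrod structures}

Let $\rho$ generate the cyclic group $\Cyc_r \subseteq \mathrm S_r$, and set $\sT = \rho - 1$ and $\sN = 1 + \rho + \dots + \rho^{r-1}$. The complex $\cW(r)$ is free over $\Z[\Cyc_r]$ on one generator $e_i$ in each degree $i \geq 0$, with $\partial e_i = \sT e_{i-1}$ for $i$ odd and $\partial e_i = \sN e_{i-1}$ for $i > 0$ even.

An $E_\infty$-operad $\mathcal R$ has $\mathcal R(0) = \Z$, and each $\mathcal R(r)$ is a free $\Z[\mathrm S_r]$-resolution of $\Z$. Following \cite{KM}, a \textit{May--Steenrod structure} on a complex $A$ is a family of equivariant chain maps $\cW(r) \to \mathrm{Hom}(A^{\otimes r}, A)$ that factors as a quasi-isomorphism to an $E_\infty$-operad followed by a morphism of operads. The image of $e_i$ is the \textit{cup-$(r,i)$ product}. In arity $0$ we always use the unit, so we assume $r \geq 1$.

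We write $N_\bullet$ and $N^\bullet$ for normalized chains and cochains, and we give cochains non-negative degrees. The natural structures on $N^\bullet(X)$ considered here have $e_0$ acting as the product on $0$-cochains. Any such structure induces the Steenrod operations, as follows \cite{SE62, May70}. Let $x$ be a mod $p$ cocycle of degree $q$, let $0 \leq d \leq q(p-1)$, and let $D^d(x)$ be the cup-$(p,\, q(p-1)-d)$ product of $(x, \dots, x)$. For $p = 2$ it represents $\Sq^d[x]$. For $p$ odd,
\begin{equation} \label{e:normalization}
P^s[x] = (-1)^s \nu_q \big[ D^{2s(p-1)}(x) \big],
\end{equation}
where the unit $\nu_q$ does not depend on $s$ and is determined by $P^0 = \mathrm{id}$. The class $\beta P^s[x]$ is a unit multiple of $[D^{2s(p-1)+1}(x)]$.

\subsection{Natural operations}

We treat simplicial and cubical sets together, writing $c^n$ for $\triangle^n$ or $\square^n$. Let $\cN_n \subseteq N_\bullet(c^n)^{\otimes r}$ be the intersection of the kernels of the codegeneracies. A natural map $\varphi \colon N_\bullet(X) \to N_\bullet(X)^{\otimes r}$ of degree $i$ is the same as a sequence of elements $\varphi_n \in \cN_n$ of degree $n+i$, its values on the top cells.

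Let $\delta \colon \cN_{n-1} \to \cN_n$ be the signed sum of the $r$-th tensor powers of the cofaces, with the signs they have in the boundary of the top cell. It is an $\mathrm S_r$-equivariant chain map with $\delta^2 = 0$, and
\begin{equation} \label{e:hom}
(\partial \varphi)_n = \partial \varphi_n - (-1)^i \delta \varphi_{n-1}.
\end{equation}
These natural maps form an operad $\cZ$, which acts on $N^\bullet(X)$ by duality.

\subsection{Cost}

A \textit{step} is a ring operation or the reading of one value of a cochain on one face. The coefficients of a formula do not depend on the space or on the cochains, so we tabulate them once and account for this separately. Unless we say otherwise, implied constants may depend on the arity and on $d$, but not on $n$.

\section{Words} \label{s:words}

\subsection{The difference basis}

Set $L = n+1$ for $\triangle^n$ and $L = n$ for $\square^n$. We call $1, \dots, L$ \textit{positions}; they index the vertices of the simplex or the coordinates of the cube. For a set $V$ of positions, let $\Lambda(V)$ be the exterior algebra on generators $t_v$, $v \in V$, with the derivation $\partial t_v = 1$. Up to a shift of degree,
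\[
N_\bullet(\triangle^n) = \Lambda(\{1, \dots, L\}) / \Z \cdot 1.
\]
For the cube,
\[
N_\bullet(\square^n) = \bigoplus_V \Lambda(V),
\]
where the monomial in $\Lambda(V)$ indexed by $F \subseteq V$ is the tensor with $[0,1]$ at the positions of $F$, with $[1]-[0]$ at those of $V \setminus F$, and with $[0]$ elsewhere.

For $V = \{v_1 < v_2 < \cdots\}$ put $z_{v_1} = t_{v_1}$ and $z_{v_k} = t_{v_k} - t_{v_{k-1}}$ for $k > 1$. The increasing monomials in the $z_v$ form a basis of $\Lambda(V)$. We record such a monomial as a \textit{row} of $L$ letters. It has $\circ$ at the positions outside $V$, it has $1$ at $v$ if $z_v$ occurs, and it has $0$ otherwise. The rows form a basis of $N_\bullet(c^n)$, with the understanding that simplicial rows contain no $\circ$ and that the simplicial row $0 \cdots 0$ is zero. The \textit{codimension} of a row, that is, $n$ minus its degree, is its number of letters different from $1$.

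\begin{lemma} \label{l:transform}
Suppose $c^n$ has $m$ faces of codimension $d$. The values of a cochain on all rows of codimension $d$ are obtained from its values on these faces with at most $2dm$ subtractions.
\end{lemma}

\begin{proof}
For the cube, first replace $[1]$ by $[1]-[0]$ one coordinate at a time. Each entry is changed at most $d$ times. Then, in each $\Lambda(V)$, replace $t_{v_k}$ by $z_{v_k}$ for $k = |V|, \dots, 2$ in this order. At stage $k$ only the monomials containing $v_k$ and omitting $v_{k-1}$ change, each by one subtraction. A monomial omits at most $d$ elements of $V$, so it is changed at most $d$ times.
\end{proof}

\subsection{Boundary, cofaces and codegeneracies}

The \textit{head} of a row is its first letter different from $\circ$, if there is one. Since $\partial z_{v_1} = 1$ and the other $z_v$ are cycles, the boundary changes a head $1$ to $0$ and annihilates all other rows.

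For $1 \leq g \leq L+1$, let $\alpha_g$ and $\beta_g$ be the maps that create a new position $g$ and that respectively do and do not add it to $V$. The cofaces of the simplex are the $\alpha_g$. Those of the cube are the $\beta_g$ and the $\alpha_g + \beta_g$. Therefore
\[
\delta = \sum_g (-1)^{g-1} \alpha_g^{\otimes r}
\qquad \text{or} \qquad
\delta = \sum_g (-1)^{g-1} \big( (\alpha_g + \beta_g)^{\otimes r} - \beta_g^{\otimes r} \big).
\]
The map $\beta_g$ inserts $\circ$ at $g$. If $v$ is the first element of $V$ to the right of the new position, then $\alpha_g$ sends $z_v$ to $z_g + z_v$, and it fixes the other generators. So $\alpha_g$ inserts $0$ at $g$ and, if the next letter different from $\circ$ is a $1$, it produces a second term in which these two letters are exchanged.

A \textit{word} is a tensor product of $r$ rows, regarded as an array with $L$ columns. The simplicial codegeneracy identifying the positions $k-1$ and $k$ annihilates the rows with a $1$ at $k$. The cubical codegeneracy at $k$ annihilates the rows without $\circ$ at $k$. In both cases the remaining rows go to distinct rows. Hence $\cN_n$ has as a basis the \textit{non-degenerate} words. In the simplicial case these have a $1$ in every column except possibly the first. In the cubical case they have no column consisting only of the letter $\circ$.

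\subsection{The contraction}

A row is \textit{uncharged} if it has head $0$, and \textit{charged} otherwise. For a word $w$, let $w^+$ be obtained by setting all heads equal to $1$. Let $D_a$ be the codimension of row $a$ of $w^+$, and put
\[
D = \max_a D_a, \qquad M = \{a \mid D_a = D\}.
\]
We call $D$ the \textit{width} of $w$.

\begin{definition}
Let $w \in \cN_n$ be a word with $n \geq 1$, and let $a$ be the first index for which $D_a$ is minimal. If row $a$ is charged, set $H(w) = 0$. Otherwise, let $H(w)$ be $w$ with the head of row $a$ changed to $1$, multiplied by $(-1)^k$, where $k$ is the total degree of the preceding rows.
\end{definition}

\begin{lemma} \label{l:contraction}
For $n \geq 1$ we have $\partial H + H \partial = \mathrm{id}$ on $\cN_n$.
\end{lemma}

\begin{proof}
Non-degeneracy and the index $a$ depend only on $w^+$. The words with a given $w^+$ span a tensor product of $r$ complexes, one for each row. By non-degeneracy some row of $w^+$ has positive degree, and hence so does row $a$. The $a$-th factor is therefore $\Z \xrightarrow{\,=\,} \Z$, and $H$ is induced by its contraction.
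\end{proof}

\section{Efficient constructions} \label{s:effective}

\subsection{The May--Steenrod structure}

In this subsection we define the structure, for simplicial and cubical sets at once.

\begin{definition} \label{d:phi}
Define $\Z[\Cyc_r]$-linear maps $\Phi_n \colon \cW(r) \to \cN_n$ as follows. Let $\Phi_0(e_0)$ be the $r$-th tensor power of the vertex, and let $\Phi_0(e_i) = 0$ for $i > 0$. For $n \geq 1$ set
\[
\Phi_n(e_i) = H \big( \Phi_n(\partial e_i) + (-1)^i \delta\, \Phi_{n-1}(e_i) \big).
\]
\end{definition}

\begin{theorem} \label{t:structure}
The maps $\Phi_n$ define a natural May--Steenrod structure on the normalized cochains of simplicial sets, and one on those of cubical sets.
\end{theorem}

\begin{proof}
We claim that, with $\Phi_{-1} = 0$,
\begin{equation} \label{e:chain}
\partial \Phi_n(e_i) = \Phi_n(\partial e_i) + (-1)^i \delta\, \Phi_{n-1}(e_i).
\end{equation}
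This is clear for $n = 0$. For $n \geq 1$, induction on $n$ and $i$ shows that the boundary of the right-hand side is
\[
(-1)^{i-1} \delta \Phi_{n-1}(\partial e_i) + (-1)^i \delta \Phi_{n-1}(\partial e_i) + \delta^2 \Phi_{n-2}(e_i) = 0,
\]
so Lemma~\ref{l:contraction} proves the claim. By \eqref{e:hom}, $\Phi \colon \cW(r) \to \cZ(r)$ is an equivariant chain map.

It remains to factor $\Phi$ through an $E_\infty$-operad. The map $\cZ(r) \to \Z$ given by $\varphi \mapsto \varphi_0$ is a quasi-isomorphism. Indeed, a cycle $\varphi$ of degree $i$ with $\varphi_0 = 0$ is the boundary of the element defined by $\chi_0 = 0$ and $\chi_n = H(\varphi_n - (-1)^i \delta \chi_{n-1})$.

Start with the suboperad generated by $\cZ(0) = \Z$ and the image of $\Phi$. Adjoin a bounding element for each of its cycles that maps to $0$ in $\Z$, and repeat countably many times. The union is a countable, non-negatively graded suboperad $\cZ'$ with the homology of a point in each arity. Countable subgroups of a countable product of copies of $\Z$ are free \cite{Spe50}, so $\cZ'$ consists of free abelian groups.

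Let $\mathcal E$ be the Barratt--Eccles operad \cite{BF04}. The arity-wise tensor product $\mathcal R = \cZ' \otimes \mathcal E$ is an $E_\infty$-operad, and the augmentation of $\mathcal E$ gives a surjective quasi-isomorphism of operads $\mathcal R \to \cZ'$. Since $\cW(r)$ is free and bounded below, $\Phi$ lifts equivariantly to $\mathcal R(r)$. The lift is a quasi-isomorphism because $\Phi(e_0)$ generates the homology.
\end{proof}

\begin{example}
For $r = 2$ and the $1$-simplex, $\delta \Phi_0(e_0) = 10 \otimes 01 + 01 \otimes 10 + 01 \otimes 01$. Hence
\[
\Phi_1(e_0) = 10 \otimes 11 + 11 \otimes 10 + 11 \otimes 01 = [0] \otimes [0,1] + [0,1] \otimes [1],
\]
which is the Alexander--Whitney coproduct.
\end{example}

\subsection{Sparse words}

In this subsection we show that few words occur in $\Phi_n(e_i)$. A column is \textit{full} if all of its letters are $1$.

\begin{definition}
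A \textit{cover} of a word $w$ is a set $\Gamma$ of positions such that
\begin{itemize}
\item $\Gamma$ contains the position of every column of $w^+$ that is not full,
\item $\Gamma$ is a union of at most $D$ intervals, and
\item $|\Gamma| \leq 2 \sum_a D_a$.
\end{itemize}
It is \textit{anchored} if $1 \in \Gamma$. The word $w$ is \textit{sparse} if it has a cover and at least one of the following holds:
\begin{enumerate}
\item[(i)] $w$ has an anchored cover;
\item[(ii)] all the $D_a$ are equal;
\item[(iii)] some row in $M$ is uncharged.
\end{enumerate}
\end{definition}

\begin{lemma} \label{l:count}
There are $O(n^d)$ sparse words of width at most $d$.
\end{lemma}

\begin{proof}
A cover consists of at most $d$ intervals, each of length at most $2rd$, so there are $O(n^d)$ possible covers. Given the cover, the word is determined by at most $2r^2d$ letters of $w^+$ and by its $r$ heads.
\end{proof}

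Consider a word $w'$ produced from $w$ by one of the insertions at $g$ that make up $\delta$. We say that a row \textit{gains} if it is charged in $w$, it has only letters $\circ$ to the left of $g$, and its letter at $g$ in $w'$ is $0$.

\begin{lemma} \label{l:rows}
Fix a row $a$.
\begin{enumerate}
\item If it gains, then in $w^+$ it changes by the insertion of a $1$ at $g$. The number $D_a$ is unchanged, and the row becomes uncharged.
\item If it does not gain, then in $w^+$ it changes either by the insertion of $\circ$ or $0$ at $g$, or by the insertion of $1$ at $g$ together with a change from $1$ to $0$ of the next letter different from $\circ$. The number $D_a$ increases by one, and the row is charged in $w'$ if and only if it is charged in $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\circ$ is inserted, or if the head is to the left of $g$, then the head stays the same and (2) follows from the description of $\alpha_g$ and $\beta_g$. Otherwise the new letter becomes the head, so it is a $1$ in $(w')^+$. There are three cases. If the old head is $0$, then the new head is $0$ and the old head remains $0$, which is (2). If the old head is $1$ and is exchanged, then the new head is $1$ and the old one becomes $0$, which is again (2). In the remaining case the row gains: the new head is $0$, and the old head, if there is one, remains $1$.
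\end{proof}

\begin{lemma} \label{l:sparse}
The span of the non-degenerate sparse words is preserved by $\mathrm S_r$, by $H$ and by $\delta$.
\end{lemma}

\begin{proof}
Sparsity is invariant under permutations of the rows. The map $H$ preserves $w^+$, and hence covers and conditions (i) and (ii). If (ii) fails, then the row changed by $H$ is not in $M$, so (iii) is preserved as well.

Since $\delta$ maps $\cN_{n-1}$ to $\cN_n$, it suffices to show that $w'$ is sparse whenever $w$ is sparse and non-degenerate. Let $\Gamma$ be a cover of $w$, anchored if possible. We identify the positions of $w$ with the positions of $w'$ other than $g$, and we write $D'$ for the width of $w'$.

Suppose first that every row gains. The first column of $w$ does not consist only of the letter $\circ$, so $g = 1$. Then $(w')^+$ is $w^+$ preceded by a full column. So $\Gamma$ is a cover of $w'$, and (iii) holds because every row is now uncharged.

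Suppose now that some row does not gain. Let $k$ be the first position to the right of $g$ at which $w^+$ has a full column, or the last position of $w'$ if there is none. Set $\Gamma' = \Gamma \cup [g,k]$. The positions strictly between $g$ and $k$ are already in $\Gamma$, so $|\Gamma'| \leq |\Gamma| + 2$. As $\sum_a D_a$ increases, $\Gamma'$ satisfies the bound on the size of a cover. A full column contains no $\circ$, so by Lemma~\ref{l:rows} no column to the right of $k$ is altered. Hence $\Gamma'$ contains the positions of all non-full columns of $(w')^+$. It is a union of at most $D+1$ intervals, because an interval of $\Gamma$ that is split by $g$ is joined again in $\Gamma'$. Two cases remain.

If no row gains, then $D' = D+1$ and $\Gamma'$ is a cover. The set $M$ and the charges do not change, and $\Gamma'$ is anchored if $\Gamma$ is. So $w'$ is sparse.

If some row gains, then that row has only letters $\circ$ to the left of $g$. No column to the left of $g$ is full, so $[1,k] \subseteq \Gamma'$. If $\Gamma$ is anchored, then $[1,k]$ merges with its first interval, and $\Gamma'$ is a union of at most $D \leq D'$ intervals. If $\Gamma$ is not anchored, then (ii) or (iii) holds for $w$. Either one implies that some row of $M$ does not gain, so $D' = D+1$. In both situations $\Gamma'$ is an anchored cover of $w'$.
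\end{proof}

\subsection{Evaluation}

\begin{theorem} \label{t:linear}
Fix $r$ and $d$, and consider the structures of Theorem~\ref{t:structure}. Let $x_1, \dots, x_r$ be simplicial or cubical cochains, with coefficients in any commutative ring, whose degrees lie between $n-d$ and $n$. The value of their cup-$(r,i)$ product on an $n$-cell is computed in $O(n^d)$ steps. The table of coefficients needed for all dimensions up to $n$ is computed once, with $O(n^{d+2})$ integer operations.
\end{theorem}

\begin{proof}
The word $\Phi_0(e_0)$ is sparse, with empty cover. By Lemma~\ref{l:sparse}, every $\Phi_n(e_i)$ is a combination of sparse words.

Up to a global sign, the required value is $x_1 \otimes \dots \otimes x_r$, pulled back to $c^n$, evaluated on $\Phi_n(e_i)$. Only words whose rows have codimension at most $d$ contribute. These have width at most $d$, so there are $O(n^d)$ of them by Lemma~\ref{l:count}. Lemma~\ref{l:transform} provides the values of the $x_a$ on the rows in $O(n^d)$ steps. Each word then costs $r$ multiplications and one addition.

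The width is preserved by $H$ and $\Cyc_r$, and $\delta$ does not decrease it. We may therefore run the recursion of Definition~\ref{d:phi} while discarding all words of width greater than $d$. The remaining words in $\cN_n$ have degree between $r(n-d-1)$ and $rn$, so boundedly many $i$ occur for each $n$. Applying $\delta$ to a word gives $O(n)$ terms, so each dimension costs $O(n^{d+1})$ operations.
\end{proof}

\begin{corollary} \label{c:stable}
Every element of degree $d$ of the mod $p$ Steenrod algebra has a natural representative, on simplicial and on cubical cocycles, that is evaluated on an $n$-cell in $O(n^d)$ steps.
\end{corollary}

\begin{proof}
Theorem~\ref{t:linear} covers the generators $\Sq^d$, $P^s$ and $\beta = \beta P^0$. To evaluate a composite $\theta_1 \theta_2$ of operations of degrees $d_1$ and $d_2$, evaluate $\theta_2$ on the $O(n^{d_1})$ faces of codimension $d_1$, at a cost of $O(n^{d_2})$ each, and then apply $\theta_1$.
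\end{proof}

\section{A closed formula} \label{s:closed}

The constants in Theorem~\ref{t:linear} grow quickly with the arity. In this section we obtain a non-recursive formula on simplicial cocycles whose constant is $p^{O(d)}$. Coefficients are in $\Fp$ throughout.

\subsection{The formula}

Order $\Z/p$ as $0 < \dots < p-1$, and write $[\,\cdot\,]$ for the indicator of a condition. Put $y(a,b,c) = [b<c] - [a<c] + [a<b]$. Define functions $\gamma_k$ on $(\Z/p)^k$ by
\begin{gather*}
\gamma_0 = 1, \qquad \gamma_1(a) = [a=0], \qquad \gamma_2(a,b) = [a<b], \\
\gamma_{k+2}(a_1, \dots, a_{k+2}) = \gamma_k(a_1, \dots, a_k)\, y(a_k, a_{k+1}, a_{k+2}) \quad (k \geq 1).
\end{gather*}
Each $\gamma_k$ vanishes when two consecutive arguments agree. A non-empty proper subset $T \subset \Z/p$ has a \textit{barycenter} $b(T) = |T|^{-1} \sum_{a \in T} a \in \Z/p$, and $b(T+1) = b(T) + 1$.

Let $x$ be a cocycle of degree $q \geq 1$, and let $\sigma$ be a simplex of dimension $n = q+d$. Number its vertices $0, \dots, n$. For a $q$-element subset $J \subseteq \{1, \dots, n\}$ set
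\[
\hat x(J) = (\sigma^* x) \Big( t_0 \prod_{j \in J} (t_j - t_{j-1}) \Big).
\]
These are the values of $\sigma^* x$ on the rows with head $1$. The rows with head $0$ span the boundaries, so the $\hat x(J)$ are free coordinates on the $q$-cocycles of $\triangle^n$.

A set $U = \{u_1 < \dots < u_d\} \subseteq \{1, \dots, n-1\}$ divides $\{1, \dots, n\}$ into $q$ intervals, called \textit{blocks}, where $u$ and $u+1$ share a block exactly when $u \in U$. A \textit{transversal} is a set $J$ that meets each block once. Put $\varepsilon_l(J) = 1$ if the element of $J$ in the block of $u_l$ is greater than $u_l$, and $\varepsilon_l(J) = 0$ otherwise.

\begin{definition}
For $q$-cocycles $x_a$ indexed by $a \in \Z/p$, let
\[
F_d\big( (x_a)_a \big)(\sigma) = \sum_U (-1)^{\sum_l (u_l - l)} \sum_{(J_a)_a} \gamma_d\big( b(T_1), \dots, b(T_d) \big) \prod_a \hat x_a(J_a).
\]
Here $T_l = \{a \mid \varepsilon_l(J_a) = 1\}$, and the inner sum is over the $p$-tuples of transversals of $U$ for which every $T_l$ is non-empty and proper.
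\end{definition}

\begin{theorem} \label{t:closed}
Let $x$ be a $q$-cocycle on a simplicial set and let $1 \leq d \leq q(p-1)$. If $p = 2$, then $F_d(x,x)$ represents $\Sq^d[x]$. If $p$ is odd and $d = 2s(p-1)$, then $(-1)^s F_d(x, \dots, x)$ represents $P^s[x]$. The value on an $n$-simplex is computed in $p^{O(d)} \binom{n+1}{d}$ steps, with an absolute implied constant and without a precomputed table.
\end{theorem}

\begin{proof}
\textit{The complex of operations.}
Let $\cP^n$ be the space of natural $p$-linear operations from $q$-cocycles to normalized $n$-cochains. Record a monomial $\prod_a \hat x_a(J_a)$ as $[S_1 | \cdots | S_n]$, where $S_j = \{a \mid j \in J_a\}$. By Section~\ref{s:words}, the monomials with all $S_j$ non-empty form a basis of $\cP^n$.

In the coboundary, the $j$-th inner face splits $S_j$ in all possible ways, and the two outer faces add an empty set at either end. The terms containing an empty set cancel in pairs, leaving
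\[
\delta [S_1 | \cdots | S_n] = \sum_j (-1)^j \sum_{\substack{S_j = S' \sqcup S'' \\ S', S'' \neq \emptyset}} [S_1 | \cdots | S' | S'' | \cdots | S_n].
\]
Label the inputs so that $\rho$ acts by $a \mapsto a+1$; the Koszul sign of this action is trivial in $\Fp$. A fixed monomial has all $S_j = \Z/p$, which forces $n = q$. So $\cP^n$ is free over $\Fp[\Cyc_p]$ for $n > q$, and $\cP^q$ is spanned by $F_0$. Let $\sA_k$ be $\sN$ for $k$ even and $\sT$ for $k$ odd. On free modules, $\ker \sA_k = \operatorname{im} \sA_{k+1}$.

\textit{The operations $F_k$.}
For a function $f$ of $k$ variables, let $\mathrm{d} f(a_1, \dots, a_{k+1})$ be the sum over $l$ of $(-1)^{l-1} f(\dots, \widehat{a}_l, \dots)$, and let $\rho f$ be $f$ with $1$ subtracted from each argument. One checks directly that $\mathrm{d} \gamma_0 = \sN \gamma_1$ and $\mathrm{d} \gamma_1 = \sT \gamma_2$. Hence $y = \mathrm{d} \gamma_2$ is an invariant cocycle and $\mathrm{d} \gamma_2 = \sN \gamma_3$. The Leibniz rule then gives $\mathrm{d} \gamma_k = \sA_k \gamma_{k+1}$ for all $k$.

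In a monomial of $F_k$, the sets $S_j$ belonging to one block partition $\Z/p$, and $T_l$ is the union of those that come after $u_l$ in its block. An empty $S_j$ makes some $T_l$ empty or equal to $\Z/p$, or makes two consecutive $T_l$ equal. Such monomials do not contribute, so $F_k \in \cP^{q+k}$. The remaining monomials are concatenations of $q$ ordered partitions of $\Z/p$, and each determines its set $U$.

Splitting a set in such a monomial gives another one. Conversely, a monomial with data $(u_l, T_l)_{l=1}^{k+1}$ arises in $\delta F_k$ once for each $l$, from the monomial in which $S_{u_l}$ and $S_{u_l+1}$ are merged. This merger omits $T_l$, and its sign is
\[
(-1)^{u_l} (-1)^{\sum_{j \neq l} (u_j - j)} = (-1)^l (-1)^{\sum_j (u_j - j)}.
\]
Since $b$ is equivariant, we conclude that $\delta F_k = -\sA_k F_{k+1}$.

\textit{Comparison.}
For $0 \leq k \leq q(p-1)$, let $\psi_k \in \cP^{q+k}$ be $(-1)^{k(k-1)/2}$ times the operation given by evaluating on $\Phi_{q+k}(e_{q(p-1)-k})$. Tensor products of cocycles vanish on boundaries, so \eqref{e:chain} gives $\delta \psi_k = -\sA_k \psi_{k+1}$ for $k < q(p-1)$. Write $\psi_0 = \lambda F_0$. We claim that there are $h_k \in \cP^{q+k}$, with $h_{-1} = h_0 = 0$, such that
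\[
\psi_k - \lambda F_k = -\delta h_{k-1} + \sA_k h_k.
\]
Indeed, applying $\delta$ to this identity shows that $\psi_{k+1} - \lambda F_{k+1} + \delta h_k$ lies in $\ker \sA_k = \operatorname{im} \sA_{k+1}$.

The operation $\sA_d h_d$ vanishes on $(x, \dots, x)$, so $\psi_d(x, \dots, x)$ and $\lambda F_d(x, \dots, x)$ are cohomologous. We have $F_0(x, \dots, x) = x$. For $p = 2$ this gives $\lambda = 1$, because $\Sq^0 = \mathrm{id}$. For $p$ odd it gives $\nu_q \lambda = 1$, because $P^0 = \mathrm{id}$. In that case $4$ divides $d$, so the sign in the definition of $\psi_d$ is $+1$, and \eqref{e:normalization} finishes the identification.

\textit{Cost.}
Lemma~\ref{l:transform} provides the $\hat x(J)$. A block of size $k$ contains $k-1$ elements of $U$, and $k \leq 2^{k-1}$, so $U$ has at most $2^d$ transversals. Put $f_U = \sum_J \hat x(J) \prod_l X_l^{\varepsilon_l(J)}$ and form the product
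\[
\prod_{a \in \Z/p} f_U(X_1 Y_1^a, \dots, X_d Y_d^a)
\]
modulo the relations $X_l^p = Y_l^p = 1$. This takes $O(2^d p^{2d+1})$ operations. The exponents of $X_l$ and $Y_l$ record $|T_l|$ and $\sum_{a \in T_l} a$ modulo $p$. They determine whether $T_l$ is non-empty and proper, and if so they determine $b(T_l)$. The inner sum in $F_d$ is thus an explicit linear combination of the $p^{2d}$ coefficients of this product. Finally, there are $\binom{n-1}{d}$ sets $U$.
\end{proof}

\begin{example}
Let $p = 2$ and $d = 1$, and put $s_u = \sum_{v \geq u} x(d_v \sigma)$. The formula says that $\Sq^1[x]$ is represented by $\sigma \mapsto \sum_{u=1}^{n-1} s_u s_{u+1}$. This has $n-1$ summands, whereas the cup-$(q-1)$ square has about $n^2/4$.
\end{example}

\begin{corollary} \label{c:uniform}
On an ordered simplicial complex $X$ with $|X|$ simplices, a representative of $\Sq^d[x]$ or $P^s[x]$ is computed in $|X|^{O(\log p)}$ steps. If $X$ is a barycentric subdivision, then $|X|^{O(1)}$ steps suffice. Both implied constants are absolute.
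\end{corollary}

\begin{proof}
Each $n$-simplex costs $p^{O(n)}$ steps. If there is an $n$-simplex, then $|X| \geq 2^n$. In a barycentric subdivision we even have $|X| \geq (n+1)!$, while $p \leq d+1 \leq n+1$.
\end{proof}

\section{Lower bounds} \label{s:lower}

Throughout this section $\theta$ is a non-zero element of degree $d \geq 1$ of the mod $p$ Steenrod algebra, and $q = n-d$.

\subsection{Test spaces}

The operation $\theta$ is non-zero on the cohomology of some finite simplicial complex $Y$. After passing to a skeleton we may assume that it takes a non-zero value in the top dimension $n_0$. After a barycentric subdivision, we may color the vertices of $Y$ with $n_0+1$ colors so that the vertices of each simplex have distinct colors.

Let $n > n_0$, and let $S \subset \{0, \dots, n\}$ have $n_0+1$ elements. Use $S$ as the set of colors of $Y$, and let $\Sigma$ be the simplex whose vertices are the other $n - n_0$ colors. Consider the joins
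\[
X = Y * \Sigma, \qquad B = Y * \partial \Sigma,
\]
with the vertices of each simplex ordered by color. The quotient $X/B$ is homotopy equivalent to the $(n-n_0)$-fold suspension of $Y$. Since $\theta$ is stable, there are a relative $q$-cocycle $x$ and a relative $n$-cycle $\mu$ with $\langle \theta[x], \mu \rangle \neq 0$. For each $n$-simplex $\sigma$, the $v$-th vertex has color $v$, and
\begin{equation} \label{e:support}
\sigma^* x \text{ vanishes on every face that omits a vertex outside } S.
\end{equation}

\subsection{The number of values read}

\begin{theorem} \label{t:queries}
Consider any natural assignment of $n$-cocycles to $q$-cocycles that represents $\theta$, and any deterministic algorithm that evaluates it on an $n$-cell by reading values on $q$-faces. For $n > n_0$, the number of values read in the worst case is at least
\[
\binom{n+1}{d} \Big/ \binom{n_0+1}{d}
\]
for simplicial sets, and at least $1/(d+1)$ times this number for cubical sets.
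\end{theorem}

\begin{proof}
Run the algorithm on the zero cocycle. By naturality with respect to the map to a point, the output is $0$. In the simplicial case, record each face read by its set $U$ of $d$ omitted vertices.

Suppose that some $S$ contains none of these sets. By \eqref{e:support}, the algorithm then behaves on every $\sigma^* x$ exactly as on the zero cocycle, and it outputs $0$. This contradicts $\langle \theta[x], \mu \rangle \neq 0$. So every $S$ contains one of the sets $U$. Each $U$ lies in a proportion $\binom{n_0+1}{d} / \binom{n+1}{d}$ of the sets $S$, which proves the bound.

For cubical sets, use the cubical subdivision of $Y$. It has one cube for each pair of non-empty simplices $\tau \subseteq \tau'$, with coordinates indexed by the colors of $\tau' \setminus \tau$. Replace $X$ by $Y \times [0,1]^{n-n_0}$, indexing the new coordinates by the colors outside $S$, and replace $B$ by $Y \times \partial [0,1]^{n-n_0}$. Ordering the coordinates of each cube by color defines a pair of cubical sets. Its quotient is the $(n-n_0)$-fold suspension of $Y_+$.

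As before, for each $S$ the algorithm must read a face whose $d$ constant coordinates have, in some $n$-cube of $X$, all their colors in $S$. An $n$-cube uses every color but one. As the missing color varies, a given set of $d$ coordinates receives at most $d+1$ different sets of colors. The same count now gives the stated bound.
\end{proof}

Together with Corollary~\ref{c:stable}, this shows that the least cost of evaluating $\theta$ on an $n$-cell is $\Theta(n^d)$.

\subsection{The number of summands}

\begin{theorem} \label{t:terms}
Let $\theta$ be $\Sq^d$, $P^s$ or $\beta P^s$, and put $m_0 = (p-1)(n_0+1)$. Consider any natural May--Steenrod structure on simplicial cochains. If $n > \max(m_0, pd)$, then the cup-$(p,\, pq-n)$ product of $q$-cochains, evaluated on an $n$-simplex, involves at least
\[
\binom{n+1}{pd} \Big/ \binom{m_0}{pd}
\]
tuples of faces with a coefficient that is non-zero modulo $p$.
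\end{theorem}

\begin{proof}
We work over $\Fp$. Let $\Psi_n(e_i) \in N_\bullet(\triangle^n)^{\otimes p}$ be the elements that define the structure. They satisfy \eqref{e:chain}. Fix $i = pq-n$.

Record a tensor $F_1^* \otimes \dots \otimes F_p^*$ of dual basis elements of the augmented cochain complex of $\triangle^n$ by the set $E = \{(v,a) \mid v \notin F_a\}$. The sets $E$ that contain no fiber $\{v\} \times \Z/p$ are the simplices of the join of $n+1$ copies of $\partial \triangle^{p-1}$. This join is a sphere of dimension $(n+1)(p-1)-1$. The corresponding tensors span a subcomplex $K$, which we grade by $|E|$. Up to the signs of its basis elements, $K$ is the augmented chain complex of the sphere. The identification is equivariant, because the sign character is trivial on $\Cyc_p$ over $\Fp$. So $K$ is free over $\Fp[\Cyc_p]$ in positive degrees, and it is exact in degrees at most $pd$.

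Let $\varphi \colon K_{pd} \to \Fp$ be evaluation on $\Psi_n(e_i)$. We claim that $\varphi$ vanishes on the boundary of every invariant $\eta \in K_{pd+1}$. By \eqref{e:chain}, this value is a signed sum of $\eta(\Psi_n(\partial e_i))$ and $\eta(\delta \Psi_{n-1}(e_i))$. The first term is zero because $\sT$ and $\sN$ annihilate invariants. The second is zero because in each term of $\delta \Psi_{n-1}(e_i)$ some vertex is omitted by all the faces.

Fix a test space, write $\mu = \sum_\sigma \mu_\sigma \sigma$, and put
\[
\zeta = \sum_\sigma \mu_\sigma\, (\sigma^* x)^{\otimes p}.
\]
This element is invariant and closed. It lies in $K$, for the following reason. On a tuple of faces that all omit $v$, the value of $(\sigma^* x)^{\otimes p}$ depends only on $\tau = d_v \sigma$, and it is zero if $\tau$ lies in $B$. If $\tau$ does not lie in $B$, then the $\mu_\sigma$ with $d_v \sigma = \tau$ add up to zero, because $\mu$ is a relative cycle and, by its colors, $\tau$ can only be a $v$-th face. By \eqref{e:support}, $\zeta$ lies in the subcomplex $K(S)$ spanned by the sets $E \subseteq S \times \Z/p$. Moreover, $\varphi(\zeta)$ is a unit multiple of $\langle \theta[x], \mu \rangle$, so it is not zero.

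Now let $S'$ be any set of $m_0$ vertices, and divide it into sets $S'_v$ of size $p-1$ indexed by $v \in S$. Define $f \colon K(S) \to K$ by sending an oriented simplex $E$ to the average of the oriented simplices
\[
\{(\pi(v,a), a) \mid (v,a) \in E\},
\]
taken over all injections $\pi \colon E \to S'$ with $\pi(v,a) \in S'_v$. The number of these injections is a product of divisors of $(p-1)!$, so the average is defined. A uniformly chosen injection restricts to a uniformly chosen injection on each face of $E$. Hence $f$ is an equivariant chain map, and it is the identity in degree $0$.

By freeness and exactness, $f$ is equivariantly homotopic to the inclusion in degrees at most $pd$. So $f(\zeta) - \zeta$ is the boundary of an invariant element, and $\varphi(f(\zeta)) = \varphi(\zeta) \neq 0$. Every term of $f(\zeta)$ is a tuple of $q$-faces whose sets of omitted vertices are pairwise disjoint and contained in $S'$. Therefore, for every $S'$, some such tuple has a non-zero coefficient in $\Psi_n(e_i)$. Each of these tuples omits exactly $pd$ vertices, so it accounts for a proportion $\binom{m_0}{pd} / \binom{n+1}{pd}$ of the sets $S'$.
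\end{proof}

There are $\binom{n+1}{d}^p$ tuples of $q$-faces in all, so the number of summands is $\Theta(n^{pd})$. The theorem applies to our structure too. It is consistent with Theorem~\ref{t:linear} because a single row can be a sum of many faces, and Lemma~\ref{l:transform} computes all of these sums together.

\section{Outlook} \label{s:outlook}

For each fixed operation, the cost of evaluation on a cell is now known up to a constant factor. The dependence of that constant on the prime is not settled. Replacing $p^{O(d)}$ by $2^{O(d)}$ in Theorem~\ref{t:closed} would give a single polynomial bound for all reduced powers on all simplicial complexes. We have proved such a bound only for barycentric subdivisions. In our formula the extra cost comes from the $d$ barycenters, each of which requires counting modulo $p$.

Theorem~\ref{t:queries} concerns one cell at a time. It does not exclude algorithms that share work between the cells of a large complex, or that exploit a small support as in \cite{Med21}.

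Finally, our structures factor through a suboperad of $\cZ$, and we do not claim that they factor through the surjection operad. It would be interesting to know whether sparse words can also give linear-time evaluation of the coboundaries that realize the Cartan and Adem relations.

\end{document}
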